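\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\cT}{{\mathcal T}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Teichm\"uller distance and mean distortion]{The mixed Hessian of the Teichm\"uller distance and the cross-curvature of mean distortion}
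\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least $L^p$ mean distortion $E_p(X,Y)$ between two closed Riemann surfaces interpolates between the energy of harmonic maps and the hyperbolic cosine of twice the Teichm\"uller distance. We answer three questions of Martin and Yao on these functions. The mixed Hessian of $E_\infty$ is nondegenerate exactly when the Teichm\"uller differential has simple zeros, and we determine its image in all cases. The gradient of $E_p$ is nevertheless differentiable in $1/p$ at $p=\infty$. For finite $p$, the cross-curvature of $E_p$ takes both signs, even on null pairs, so that neither $E_p$ nor $-E_p$ satisfies the weak Ma--Trudinger--Wang condition. We also compute the cross-curvature on the diagonal, where for $p=1$ it is the Weil--Petersson bisectional curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

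Throughout, $S$ is a closed oriented surface of genus $g\geq 2$, $\cT$ is its Teichm\"uller space, and $d$ is the Teichm\"uller distance. For $X\in\cT$ we write $\sigma_X$ for the hyperbolic metric and for its area form, whose mass is $A=4\pi(g-1)$. The space $Q(X)$ of holomorphic quadratic differentials carries the norm $\|q\|=\int_X|q|$. It is identified with $T^*_X\cT$ by $\langle q,\mu\rangle=\re\int_Xq\mu$. All maps between marked surfaces respect the markings.

\subsection{Mean distortion}

The distortion of a map $f$ with Beltrami coefficient $\mu_f$ is $\K_f=(1+|\mu_f|^2)/(1-|\mu_f|^2)$. Following Ahlfors \cite{ahlfors}, set
$$ E_p(X,Y)=\min_{f:Y\to X}\|\K_f\|_{L^p(Y,\sigma_Y)}~,\qquad 1\leq p\leq\infty~, $$
where $f$ ranges over homeomorphisms of finite distortion. Thus $E_1$ is the energy of the harmonic map from $X$ to $Y$, and $E_\infty=\cosh 2d$. Define $\Psi_p(X,Y)\in Q(X)$ by
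$$ d_XE_p=-4\Psi_p~. $$
The derivative $D_Y\Psi_p:T_Y\cT\to Q(X)$ is, up to a constant factor, the mixed Hessian of $E_p$. The following facts are known.
\begin{enumerate}
\item For $p<\infty$, $E_p$ is smooth and $\Psi_p(X,\bullet):\cT\to Q(X)$ is a diffeomorphism. This is due to Wolf \cite{wolf} for $p=1$ and to Martin and Yao \cite{MY} in general.
\item For $X\neq Y$ we have $\Psi_\infty=\frac12\sinh(2d)\,\Phi$, where $\Phi$ is the initial differential, of norm one, of the Teichm\"uller map $X\to Y$ (Earle \cite{earle}). So $\Psi_\infty(X,\bullet)$ is a homeomorphism onto $Q(X)$, by Teichm\"uller's theorem.
\item The function $d$ is $C^2$ off the diagonal of $\cT\times\cT$ (Rees \cite{rees}).
\item $\Psi_p(X,Y)$ is continuous on $[1,\infty]\times\cT\times\cT$, and smooth for $p<\infty$ \cite{MY}.
\end{enumerate}

Let $\Omega_p$ be the pull-back of the real canonical symplectic form of $T^*\cT$ by the map $(X,Y)\mapsto(X,\Psi_p(X,Y))$. For finite $p$ it is a symplectic form on $\cT\times\cT$, by (1). The mixed Hessian then also defines the pseudo-Riemannian metric $\mathbf g_p$ of Kim and McCann \cite{KM}, with quadratic form $(\xi,\eta)\mapsto-\partial_X\partial_YE_p(\xi,\eta)$. Constant factors in these definitions will play no role. Martin and Yao ask the following \cite[\S12.5, Questions (3) and (5)]{MY}.
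\begin{itemize}
\item Is $\Omega_\infty$ nondegenerate off the diagonal?
\item Are the coordinate maps $\Psi_p$ differentiable in the parameter at $p=\infty$?
\item What is the sign of the cross-curvature of $\mathbf g_p$?
\end{itemize}
We answer these three questions. The first and the last are both decided by quadratic differentials with multiple zeros.

\subsection{The rank of the mixed Hessian}

\begin{defi}
For $q\in Q(X)\setminus\{0\}$, let $Q_q\subset Q(X)$ be the space of differentials which vanish to order at least $\lfloor m/2\rfloor$ at each zero of $q$ of order $m$. Equivalently, $\psi\in Q_q$ when $\int_X|\psi|^2/|q|<\infty$.
\end{defi}

\begin{theorem}\label{tm:rank}
Let $X\neq Y$, and let $\Phi$ be the initial differential of the Teichm\"uller map $X\to Y$. The image of $D_Y\Psi_\infty(X,Y)$ is $Q_\Phi$. Its real dimension is $2g$ if $\Phi$ is the square of a holomorphic $1$-form. Otherwise it is $2g-2+n$, where $n$ is the number of zeros of $\Phi$ of odd order.

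In particular, $\Omega_\infty$ is nondegenerate at $(X,Y)$ if and only if all the zeros of $\Phi$ are simple.
\end{theorem}

Since $\dim_\C Q(X)\geq3$, every $X$ carries nonzero differentials with a multiple zero. So the first question has a negative answer in every genus. The chain rule and the inverse function theorem also give the following.

\begin{cor}
Teichm\"uller's parameterization $\Psi_\infty(X,\bullet)^{-1}:Q(X)\to\cT$ is differentiable at $q\neq0$ if and only if the zeros of $q$ are simple.
\end{cor}

The effect of multiple zeros on the regularity of the norm of $Q(X)$ was discovered by Royden \cite{royden}. The closest earlier work on the distance is \cite{rees}, where the second derivatives of $d$ are expressed through periods. From that paper we use only statement (3). Our lower bound on the rank comes from pulling back a symplectic form. Bonsante, Mondello and Schlenker \cite[\S7]{BMS} used an argument of this kind to prove nondegeneracy for the function on $\cT\times\cT$ defined by minimal Lagrangian maps.

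\subsection{Differentiability in the exponent}

The degeneracy of $\Omega_\infty$ does not obstruct a first order expansion in $1/p$. For $X\neq Y$, let $\Phi'\in Q(Y)$ be the terminal differential, of norm one, of the Teichm\"uller map $X\to Y$. Its horizontal trajectories are the images of those of $\Phi$. Write $|\Phi'|=r\,\sigma_Y$ and $\tau=2d(X,Y)$.

\begin{theorem}\label{tm:exponent}
For all $X\neq Y$, as $p\to\infty$,
$$ \Psi_p(X,Y)=\Psi_\infty(X,Y)+\frac1p\,D_Y\Psi_\infty([\nu])+o\Big(\frac1p\Big)~, $$
where $[\nu]\in T_Y\cT$ is the vector defined by the integrable Beltrami differential
$$ \nu=\frac{\coth\tau}{2}\left(\frac{1}{\cosh^2\tau}\int_Yr\log r\,\sigma_Y-\log r\right)\frac{\overline{\Phi'}}{|\Phi'|}~. $$
In particular the coefficient of $1/p$ lies in $Q_\Phi$.
\end{theorem}

On the diagonal $\Psi_p$ vanishes for all $p$. So $\Psi_p(X,Y)$ is differentiable in $1/p$ at $p=\infty$ for every pair $(X,Y)$.

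\subsection{The cross-curvature on the diagonal}

\begin{defi}
Let $p<\infty$, $\xi\in T_X\cT$ and $\eta\in T_Y\cT$. Choose curves $X(s)$ and $Y(t)$ with these initial velocities, such that $\Psi_p(X,Y(t))$ is affine in $t$. The {\it cross-curvature} is
$$ \fS_p(\xi,\eta)=-\frac{\partial^4}{\partial s^2\partial t^2}E_p(X(s),Y(t))\Big|_{s=t=0}~. $$
The pair $(\xi,\eta)$ is {\it null} if $\langle D_Y\Psi_p(\eta),\xi\rangle=0$.
\end{defi}

This number does not depend on the choice of $X(s)$. Up to a positive factor it is the unnormalized sectional curvature of $\mathbf g_p$ on $(\xi,0)\wedge(0,\eta)$, see \cite{KM}.

To compute it at $(X,X)$, we represent tangent vectors by harmonic Beltrami differentials. Let $G=2(2-\Delta)^{-1}$, where $\Delta\leq 0$ is the Laplacian of $\sigma_X$. For a function $u$, write $u_0$ for $u$ minus its mean. Set
\begin{align*}
B(\mu,\nu)&=\int_X\Big(|\mu|^2\,G(|\nu|^2)+\mu\bar\nu\,G(\bar\mu\nu)\Big)\sigma_X~,\\
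N(\mu,\nu)&=\int_X\Big((|\mu|^2)_0\,(|\nu|^2)_0+2\big((\re\mu\bar\nu)_0\big)^2\Big)\sigma_X~.
\end{align*}
By the formula of Tromba and Wolpert \cite{tromba,wolpert}, $-B$ is the holomorphic bisectional curvature of the Weil--Petersson metric, up to normalization. It is negative when $\mu,\nu\neq0$.

\begin{theorem}\label{tm:diagonal}
Let $1\leq p<\infty$. At every point of the diagonal,
$$ \fS_p(\mu,\nu)=-8A^{1/p-1}\big(B(\mu,\nu)+2(p-1)N(\mu,\nu)\big)~. $$
Along the diagonal, $\fS_1$ is negative on pairs of nonzero vectors, whereas $\fS_p$ takes both signs for each $p>1$. The diagonal is totally geodesic for $\mathbf g_p$.
\end{theorem}

\subsection{The cross-curvature changes sign}

In view of Theorem \ref{tm:diagonal} one could expect $\fS_1$ to be negative everywhere. This is false, and the failure can be seen above every point of $\cT$.

\begin{theorem}\label{tm:sign}
Let $1\leq p<\infty$ and $X\in\cT$. There are $Y_+,Y_-\in\cT$ and null pairs $(\xi_\pm,\eta_\pm)$ at $(X,Y_\pm)$ such that
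$$ \fS_p(\xi_+,\eta_+)>0>\fS_p(\xi_-,\eta_-)~. $$
\end{theorem}

Nonnegativity of the cross-curvature on null pairs is the weak form of the condition of Ma, Trudinger and Wang \cite{MTW}. Loeper \cite{loeper} showed that it is necessary for the continuity of optimal transport maps between arbitrary smooth positive densities. By Theorem \ref{tm:sign} it holds neither for the cost $E_p$ nor for the cost $-E_p$.

\subsection{Content of the paper}

Section \ref{sc:background} recalls what we need on extremal length, mean distortion and periods. Theorem \ref{tm:rank} is proved in Section \ref{sc:rank}, and Theorem \ref{tm:exponent} in Section \ref{sc:exponent}. Section \ref{sc:diagonal} contains the expansion which leads to Theorem \ref{tm:diagonal}. In Section \ref{sc:sign} we bound the Levi form of $E_p(\bullet,Y)$ from both sides and deduce Theorem \ref{tm:sign}.

\section{Notations and background material}\label{sc:background}

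We write $X_\mu$ for the deformation of $X$ by a Beltrami coefficient $\mu$. The Levi form of a function $u$ on $\cT$ is $\cL u(\xi)=\partial_t\partial_{\bar t}\,u(X_{t\mu})|_{t=0}$, where $t\in\C$ and $\mu$ is any bounded representative of $\xi$.

\subsection{Extremal length}

For $q\in Q(X)$ let $\cF(q)$ be the vertical foliation of $q$, with transverse measure $|\re\sqrt q|$. Every measured foliation arises from exactly one $q\in Q(X)$ \cite{HM}, and $\Ext_X\cF(q)=\|q\|$. We use four classical facts.

The first is the Dirichlet principle \cite{gardiner}: for $\|\mu\|_\infty<1$,
\begin{equation}\label{eq:dirichlet}
\Ext_{X_\mu}\cF(q)\leq\int_X\frac{(1+|\mu|^2)|q|-2\re(q\mu)}{1-|\mu|^2}~.
\end{equation}
The second is Gardiner's formula \cite{gardiner}: the differential at $X$ of $Y\mapsto\Ext_Y\cF(q)$ is $-2q$. The third is Minsky's inequality \cite{minsky}. Since $\cF(q)$ and $\cF(-q)$ have intersection number $\|q\|$, it gives, for all $Y\in\cT$,
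\begin{equation}\label{eq:minsky}
\Ext_Y\cF(q)\cdot\Ext_Y\cF(-q)\geq\|q\|^2~.
\end{equation}
The last is Kerckhoff's formula \cite{kerckhoff},
\begin{equation}\label{eq:kerckhoff}
e^{2d(X,Y)}=\max_{\cF\neq0}\frac{\Ext_X\cF}{\Ext_Y\cF}~,
\end{equation}
in which the maximum is attained at $\cF(\Phi)$.

\subsection{Minimizers of mean distortion}

For $p<\infty$ the minimizer $f_p:Y\to X$ is unique and is a smooth diffeomorphism. Put $h_p=f_p^{-1}$, and define on $Y$ the weight
\begin{equation}\label{eq:weight}
w_p=(\K_{f_p}/E_p)^{p-1}~.
\end{equation}
The following statements are taken from \cite{MY}; see there Sections 1.1, 1.3, 3 and 4.2, Theorem 1.4 and Proposition 2.1.

\begin{theorem}[Martin, Yao]\label{tm:MY}
\begin{enumerate}
\item[(a)] For $p<\infty$ the map $f_p$ depends smoothly on $(X,Y)$, and $\Psi_p$ is the Hopf differential of $h_p$ for the metric $w_p\sigma_Y$.
\item[(b)] If $\cF=\cF(\Psi_p(X,Y))$, then for all $X'\in\cT$,
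$$ E_p(X',Y)\geq E_p(X,Y)+2(\Ext_{X'}\cF-\Ext_X\cF)~. $$
\item[(c)] Let $X\neq Y$ and $p\to\infty$. Then $E_p$ and $\sup\K_{f_p}$ tend to $E_\infty$. The maps $f_p$ converge to the Teichm\"uller map, uniformly and strongly in $W^{1,2}$, and $w_p\to r$ in $L^s(Y)$ for all $s<\infty$.
\end{enumerate}
\end{theorem}

By (a), the direction of maximal stretch of $h_p$ is the horizontal direction of $\Psi_p$, and
\begin{equation}\label{eq:hopf}
2|\Psi_p|=h_p^*\Big(\sqrt{\K_{f_p}^2-1}\;w_p\,\sigma_Y\Big)~.
\end{equation}
From (\ref{eq:weight}) and H\"older's inequality we also have
\begin{equation}\label{eq:mass}
\int_Y\K_{f_p}w_p\,\sigma_Y=E_p~,\qquad\int_Yw_p\,\sigma_Y\leq A^{1/p}~.
\end{equation}

\subsection{Periods}

Let $q\in Q(X)\setminus\{0\}$, and let $\hat X\to X$ be the double cover on which $q=\omega^2$ for a holomorphic $1$-form $\omega$. It is branched at the $n$ zeros of odd order, and it is disconnected exactly when $q$ is a square. Let $H$ be the anti-invariant part of $H^1(\hat X,\C)$, with the complex symplectic form
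$$ \cI(a,b)=\frac i4\int_{\hat X}a\wedge b~. $$
The map $\psi\mapsto\psi/\omega$ identifies $Q_q$ with $H^{1,0}\subset H$, and $\cI(\psi/\omega,\overline{\psi/\omega})=\int_X|\psi|^2/|q|$. By the Riemann--Hurwitz formula,
\begin{equation}\label{eq:dim}
\dim_{\mathbb R}Q_q=\dim_\C H=\begin{cases}2g&\text{if $q$ is a square,}\\ 2g-2+n&\text{otherwise.}\end{cases}
\end{equation}

Let $\cS\subset T^*\cT$ be a small neighborhood of $(X,q)$ in its stratum. It is a complex manifold, on which the relative periods of $\omega$ are coordinates \cite{veech}. Hence the absolute period map $u=[\omega]:\cS\to H$ is a submersion. It is a local isomorphism if the zeros of $q$ are simple. The action of $\mathrm{GL}^+(2,\mathbb R)$ on the stratum is smooth.

Let $\lambda$ be the complex Liouville form of $T^*\cT$. Its value on a vector at $(X,q)$ which projects to $\xi\in T_X\cT$ is $\int_Xq\xi$. The next lemma is standard, see for instance \cite{BKN} for simple zeros.

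\begin{lemma}\label{lm:periods}
If a tangent vector to $\cS$ projects to $\xi\in T_X\cT$ and to $\dot u\in H$, then
\begin{equation}\label{eq:periods}
\int_X\psi\,\xi=\cI(\psi/\omega,\dot u)\qquad\text{for all }\psi\in Q_q~.
\end{equation}
Consequently $d\lambda|_\cS=2\,u^*\cI$.
\end{lemma}

\begin{proof}
Along a smooth path in $\cS$, identify the surfaces with $X$ by diffeomorphisms which respect the normal forms $z^mdz^2$ near the zeros. The square roots then form a smooth family of closed $1$-forms $\omega_t$ on $\hat X$. The $(0,1)$-part of $\dot\omega$ is $\mu\omega$, where $\mu$ represents $\xi$. Integrating $(\psi/\omega)\wedge\dot\omega$ gives (\ref{eq:periods}). For $\psi=q$ this reads $\lambda=\cI(u,du)$, and the last statement follows.
\end{proof}

Suppose now that $q$ has simple zeros, so that $Q_q=Q(X)$. We define a Hermitian norm on $T_X\cT$ by
\begin{equation}\label{eq:norm}
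|\xi|_q^2=\max_{\psi\in Q(X)\setminus\{0\}}\frac{\left|\int_X\psi\,\xi\right|^2}{\int_X|\psi|^2/|q|}~.
\end{equation}
The following formula is due to Miyachi \cite{miyachi}, see also \cite{LS}. We include a short proof in our normalization.

\begin{lemma}\label{lm:levi}
If $q$ has simple zeros, the function $e(Y)=\Ext_Y\cF(q)$ is smooth near $X$, and $\cL e(\xi)=2|\xi|_q^2$.
\end{lemma}

\begin{proof}
The vertical foliation is constant on the submanifold of $\cS$ where $\re u=\re[\omega]$. The tangent vectors to this submanifold at $(X,q)$ are the classes $\bar\beta-\beta$ with $\beta\in H^{1,0}$. By (\ref{eq:periods}), such a class projects to the vector $\xi$ defined by $\int_X\psi\xi=\cI(\psi/\omega,\bar\beta)$. So $|\xi|_q^2=\cI(\beta,\bar\beta)$, and the submanifold is the image of a smooth local section $s$ of $T^*\cT$. The class which projects to $i\xi$ is $i(\bar\beta+\beta)$.

Gardiner's formula says that $\partial e=-s^*\lambda$. Thus $e$ is smooth and $\partial\bar\partial e=s^*d\lambda$. Evaluating on $(\xi,i\xi)$,
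$$ -2i\,\cL e(\xi)=2\,\cI\big(\bar\beta-\beta,\,i(\bar\beta+\beta)\big)=-4i\,|\xi|_q^2~. \qedhere $$
\end{proof}

\section{The rank of the mixed Hessian}\label{sc:rank}

Fix $X\neq Y$. Theorem \ref{tm:rank} rests on two lemmas.

\begin{lemma}\label{lm:upper}
The image of $D_Y\Psi_\infty$ is contained in $Q_\Phi$.
\end{lemma}

\begin{lemma}\label{lm:lower}
The rank of $\Omega_\infty$ at $(X,Y)$ is at least $2\dim_{\mathbb R}Q_\Phi$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tm:rank}]
Since $E_\infty$ is $C^2$ near $(X,Y)$, in real coordinates we have
$$ \Omega_\infty=\frac14\sum_{i,j}\frac{\partial^2E_\infty}{\partial x_i\partial y_j}\,dx_i\wedge dy_j~. $$
So the rank of $\Omega_\infty$ is twice the rank of $D_Y\Psi_\infty$, and the two lemmas show that the image is $Q_\Phi$. Its dimension is given by (\ref{eq:dim}). This dimension equals $6g-6$ exactly when $n=4g-4$, that is, when all the zeros are simple.
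\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Lemma \ref{lm:upper}]
Let $\nu$ be a smooth Beltrami differential on $Y$, and write $Y(t)=Y_{t\nu}$ for small real $t$. Let $\Phi_t\in Q(X)$ be the initial differential of norm one for the pair $(X,Y(t))$, and let $K_t=e^{2d(X,Y(t))}$. By Rees' theorem, $K_t$ is $C^2$ and $\Phi_t$ is $C^1$. As $\Phi\in Q_\Phi$, it is enough to show that the derivative $\dot\Phi$ at $t=0$ lies in $Q_\Phi$.

Consider
$$ a(s,t)=K_s\,\Ext_{Y(s)}\cF(\Phi_t)~. $$
By (\ref{eq:kerckhoff}), $a(s,t)\geq1$ and $a(t,t)=1$. The Beltrami coefficient of the natural map $Y(t)\to Y(s)$ is smooth in $(s,t)$ and vanishes for $s=t$. We apply (\ref{eq:dirichlet}) to this map, and Taylor's formula to $K_s$. This gives
$$ a(s,t)\leq1+b_t(s-t)+C(s-t)^2 $$
for some number $b_t$, with $C$ independent of small $s$ and $t$. Since $a\geq1$ on both sides of $s=t$, we must have $b_t=0$. Hence $a(0,t)\leq1+Ct^2$, and (\ref{eq:minsky}) yields
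\begin{equation}\label{eq:below}
\Ext_Y\cF(-\Phi_t)\geq K_0(1-Ct^2)~.
\end{equation}

Next we apply (\ref{eq:dirichlet}) to $q=-\Phi_t$ and to the Teichm\"uller coefficient $k\bar\Phi/|\Phi|$, where $K_0=(1+k)/(1-k)$. We obtain
$$ \Ext_Y\cF(-\Phi_t)\leq K_0-\frac{2k}{1-k^2}\int_X\big(|\zeta_t|-\re\zeta_t\big)|\Phi|~,\qquad\zeta_t=\frac{\Phi_t}{\Phi}~. $$
As $k>0$, comparison with (\ref{eq:below}) shows that the last integral is $O(t^2)$. Its integrand is nonnegative. Away from the zeros of $\Phi$,
$$ \frac{|\zeta_t|-\re\zeta_t}{t^2}=\frac{(\im\zeta_t/t)^2}{|\zeta_t|+\re\zeta_t}\longrightarrow\frac12\Big(\im\frac{\dot\Phi}{\Phi}\Big)^2~. $$
By Fatou's lemma, $\int_X(\im(\dot\Phi/\Phi))^2|\Phi|<\infty$.

Suppose that $\dot\Phi/\Phi$ has a pole of order $j\geq1$ at a zero of $\Phi$ of order $m$. On some sector at this point the last integrand is at least $c|z|^{m-2j}$, with $c>0$. So $m-2j>-2$, which means that $m-j\geq\lfloor m/2\rfloor$. Hence $\dot\Phi\in Q_\Phi$.
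\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Lemma \ref{lm:lower}]
Let $\cS$ be a neighborhood of $(X,\Psi_\infty(X,Y))$ in its stratum. For $(X',q')\in\cS$, let $Y'$ be the point such that $\Psi_\infty(X',Y')=q'$. It is obtained by applying the matrix $\mathrm{diag}(e^t,e^{-t})$ to $(X',q')$, where $\sinh2t=2\|q'\|$. So the map $j(X',q')=(X',Y')$ is smooth on $\cS$.

The composition of $j$ with the $C^1$ map $(X',Y')\mapsto(X',\Psi_\infty(X',Y'))$ is the inclusion of $\cS$ in $T^*\cT$. By the chain rule and Lemma \ref{lm:periods},
$$ j^*\Omega_\infty=\re d\lambda|_\cS=2\,u^*\re\cI~. $$
Now $u$ is a submersion and $\re\cI$ is nondegenerate on $H$. So $j^*\Omega_\infty$ has rank $\dim_{\mathbb R}H=2\dim_{\mathbb R}Q_\Phi$. Pulling back does not increase the rank, and the lemma follows.
\end{proof}

\section{The gradient is differentiable at $p=\infty$}\label{sc:exponent}

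Fix $X\neq Y$, and define $Y_p\in\cT$ by
$$ \Psi_\infty(X,Y_p)=\Psi_p(X,Y)~. $$
We will show that $Y_p$ is differentiable in $1/p$. The Beltrami coefficients of the natural maps $Y\to Y_p$ need not be uniformly small, so we first need a criterion for differentiability in an integral norm.

\subsection{Deformations which are small in $L^2$}

\begin{lemma}\label{lm:L2}
Let $\nu_p$ be Beltrami coefficients on $Y$ such that $\sup_p\|\nu_p\|_\infty<1$ and $p\nu_p\to\nu$ in $L^2(Y)$. Then $Y_{\nu_p}=Y+[\nu]/p+o(1/p)$ in any smooth chart of $\cT$.
\end{lemma}

\begin{proof}
Let $q\in Q(Y)$ with $\|q\|=1$, and let $\|\mu\|_\infty\leq k_0<1$. The function $|q|/\sigma_Y$ is bounded independently of $q$, so (\ref{eq:dirichlet}) gives
$$ \Ext_{Y_\mu}\cF(q)\leq1-2\langle q,\mu\rangle+C\|\mu\|_2^2~, $$
where $C$ depends only on $Y$ and $k_0$. By (\ref{eq:minsky}) we have $\Ext_{Y_\mu}\cF(q)\geq2-\Ext_{Y_\mu}\cF(-q)$. Using the same bound for $-q$, we get
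$$ \big|\Ext_{Y_\mu}\cF(q)-1+2\langle q,\mu\rangle\big|\leq C\|\mu\|_2^2~. $$
Let $\nu'$ be a bounded representative of $[\nu]$. Apply this estimate to $\mu=\nu_p$ and to $\mu=\nu'/p$. The two extremal lengths tend to $1$ and differ by $o(1/p)$, uniformly in $q$. By (\ref{eq:kerckhoff}), $d(Y_{\nu_p},Y_{\nu'/p})=o(1/p)$.
\end{proof}

\subsection{The logarithm of the weight}

\begin{lemma}\label{lm:log}
As $p\to\infty$, $\log w_p\to\log r$ in $L^s(Y)$ for all $s<\infty$.
\end{lemma}

\begin{proof}
Convergence in measure follows from Theorem \ref{tm:MY}(c). So it suffices to find $a,C>0$ such that, for large $p$ and all $\epsilon\in(0,1)$, the sets $\{w_p>1/\epsilon\}$ and $\{w_p<\epsilon\}$ have area at most $C\epsilon^a$. For the first set this follows from (\ref{eq:mass}).

Let $U=f_p(\{w_p<\epsilon\})\subset X$. The functions $\K_{f_p}$ are uniformly bounded, so $\int_U|\Psi_p|\leq C\epsilon$ by (\ref{eq:hopf}). The differentials $\Psi_p$ stay in a compact subset of $Q(X)\setminus\{0\}$ and have $4g-4$ zeros. Hence, with $b=1/(4g-4)$, the integrals $\int_X(|\Psi_p|/\sigma_X)^{-b}\sigma_X$ are bounded. H\"older's inequality now gives $\sigma_X(U)\leq C\epsilon^{b/(1+b)}$.

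Finally, the maps $h_p:X\to Y$ are uniformly quasiconformal, so their Jacobians are bounded in $L^{1+c}$ for some $c>0$, see \cite{AIM}. Therefore $\{w_p<\epsilon\}=h_p(U)$ has area at most $C\sigma_X(U)^{c/(1+c)}$.
\end{proof}

\subsection{Proof of Theorem \ref{tm:exponent}}

Define a function $\tau_p\geq0$ on $Y$, and two positive numbers $\bar\tau_p$ and $\theta_p$, by
$$ \cosh\tau_p=\K_{f_p}~,\qquad\cosh\bar\tau_p=E_p~,\qquad\theta_p=2d(X,Y_p)~. $$
The functions $\tau_p$ are uniformly bounded, and both numbers tend to $\tau>0$. By (\ref{eq:weight}),
$$ \log\cosh\tau_p-\log\cosh\bar\tau_p=\frac{\log w_p}{p-1}~. $$
Since $\log\cosh$ is convex and vanishes at $0$, the left-hand side has absolute value at least $|\tau_p-\bar\tau_p|\,(\log\cosh\bar\tau_p)/\bar\tau_p$. Together with Lemma \ref{lm:log}, this shows that
\begin{equation}\label{eq:tau}
p(\tau_p-\bar\tau_p)\longrightarrow\coth\tau\,\log r\qquad\text{in }L^2(Y)~.
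\end{equation}
We have $\sinh\theta_p=2\|\Psi_p\|$. So (\ref{eq:hopf}) and (\ref{eq:mass}) give
$$ \sinh\theta_p-\sinh\bar\tau_p=\int_Y(\sinh\tau_p-\tanh\bar\tau_p\cosh\tau_p)\,w_p\sigma_Y=\frac1{E_p}\int_Y\sinh(\tau_p-\bar\tau_p)\,w_p\sigma_Y~. $$
As $w_p\to r$ in $L^2$, it follows from (\ref{eq:tau}) that
\begin{equation}\label{eq:theta}
p(\theta_p-\bar\tau_p)\longrightarrow\frac{\coth\tau}{\cosh^2\tau}\int_Yr\log r\,\sigma_Y~.
\end{equation}

Let $t_p:X\to Y_p$ be the Teichm\"uller map. Both $t_p$ and $h_p$ stretch most in the horizontal direction of $\Psi_p$, with dilatations $e^{\theta_p}$ and $e^{\tau_p\circ h_p}$. So the Beltrami coefficient of $t_p\circ f_p:Y\to Y_p$ is
$$ \nu_p=-\tanh\Big(\frac{\theta_p-\tau_p}{2}\Big)\frac{\mu_{f_p}}{|\mu_{f_p}|}~. $$
Its supremum norm is bounded away from $1$. By Theorem \ref{tm:MY}(c), $-\mu_{f_p}/|\mu_{f_p}|$ converges in measure to $\overline{\Phi'}/|\Phi'|$. Hence (\ref{eq:tau}) and (\ref{eq:theta}) show that $p\nu_p\to\nu$ in $L^2$, with $\nu$ as in the statement.

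By Lemma \ref{lm:L2}, $Y_p=Y+[\nu]/p+o(1/p)$. The expansion follows because $\Psi_\infty(X,\bullet)$ is $C^1$ near $Y$. The last assertion is Lemma \ref{lm:upper}. \qed

\section{Fourth order computations on the diagonal}\label{sc:diagonal}

Fix $X$ and write $\sigma=\sigma_X=\rho|dz|^2$. Let $\mu$ and $\nu=\bar\psi/\rho$ be harmonic Beltrami differentials, and put $\phi=\mu\bar\nu$. Define $Y(t)$ by $\Psi_1(X,Y(t))=t\psi$. By \cite{wolf}, $Y(t)$ is represented by the hyperbolic metric
$$ g_t=t\psi+e_t\,\sigma+t\bar\psi~,\qquad e_t=1+t^2\big(|\nu|^2+G|\nu|^2\big)+O(t^3)~, $$
for which the identity $X\to(S,g_t)$ is harmonic. The curve $Y(t)$ has velocity $\nu$ and zero Weil--Petersson acceleration at $t=0$. We write $\delta=|s|+|t|$.

\subsection{The case $p=1$}

\begin{lemma}\label{lm:p1}
The coefficient of $s^2t^2$ in the Taylor expansion of $E_1(X_{s\mu},Y(t))$ is $2B(\mu,\nu)$.
\end{lemma}

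\begin{proof}
The energy of the identity from $X_{s\mu}$ to a metric $a\,dz^2+b|dz|^2+\bar a\,d\bar z^2$ is
\begin{equation}\label{eq:energy}
\int_X\frac{(1+s^2|\mu|^2)\,b-4s\re(a\mu)}{1-s^2|\mu|^2}\,dx\,dy~.
\end{equation}
For a vector field $V\partial_z+\bar V\partial_{\bar z}$, let $\cE(s,t,V)$ be the energy of $\exp V:X_{s\mu}\to(S,g_t)$, where $\exp$ is the exponential map of $\sigma$. By (\ref{eq:energy}), the coefficient of $s^2t^2$ in $\cE(s,t,0)$ is
\begin{equation}\label{eq:identity}
2\int_X|\mu|^2\big(|\nu|^2+G|\nu|^2\big)\sigma~.
\end{equation}
The quadratic part of $\cE(0,0,V)$ is $P(V)=2\int_X|V_{\bar z}|^2\sigma$.

The derivative of $\cE(s,t,\bullet)$ at $0$ is obtained by substituting the Lie derivative of $g_t$ in (\ref{eq:energy}). It vanishes for $s=0$. Its coefficient of $s$ is $-4\re\int_X\mu\overline{V_{\bar z}}\,\sigma$, which is zero because $\rho\mu$ is antiholomorphic. Its coefficient of $st$ is
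$$ \ell(V)=-4\re\int_X\mu\,(V\psi'+2V_z\psi)\,dx\,dy=-4\re\int_X\phi\,\nabla V\,\sigma~, $$
where $\nabla V=\rho^{-1}(\rho V)_z$ and we have integrated by parts.

The harmonic map is $\exp V(s,t)$, with $V(s,t)$ smooth in $(s,t)$. Differentiating the equation $d_V\cE(s,t,V(s,t))=0$, we find
$$ V(s,t)=s^2V_0+st\,V_1+O(\delta^3)~, $$
where $V_1$ is the critical point of $\ell+P$. Expanding $\cE(s,t,\bullet)$ at its critical point gives
$$ E_1(X_{s\mu},Y(t))=\cE(s,t,0)-P(s^2V_0+st\,V_1)+O(\delta^5)~. $$
So we must subtract $P(V_1)=-\frac12\ell(V_1)$ from (\ref{eq:identity}).

Since $(\log\rho)_{z\bar z}=\rho/2$, two integrations by parts give the Bochner identity
$$ \int_XV_{\bar z}\overline{W_{\bar z}}\,\sigma=\int_X\Big(\nabla V\,\overline{\nabla W}+\frac12\rho V\bar W\Big)\sigma~. $$
If $V=\rho^{-1}v_{\bar z}$ for a complex function $v$, then $\nabla V=\frac14\Delta v$, and the right-hand side equals $\frac14\int_X(\Delta v-2v)\overline{\nabla W}\sigma$. Thus $V$ is critical for $\ell+P$ when $\Delta v-2v=4\bar\phi$, that is, when $v=-2G\bar\phi$. Then $\nabla V_1=\bar\phi-G\bar\phi$, and
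$$ P(V_1)=2\int_X\big(|\phi|^2-\phi\,G\bar\phi\big)\sigma~. $$
Subtracting this from (\ref{eq:identity}) leaves $2B(\mu,\nu)$.
\end{proof}

\subsection{The other exponents}

Let $R_p=A^{-1/p}E_p$, and let $\Var$ denote the variance for the normalized hyperbolic area.

\begin{lemma}\label{lm:p}
At $(X_{s\mu},Y(t))$ we have $R_p=R_1+2(p-1)\Var\big(|s\mu-t\nu|^2\big)+O(\delta^5)$.
\end{lemma}

\begin{proof}
Put $M_p(f)=A^{-1/p}\|\K_f\|_p$ and $\kappa=\K_f-1$. Taylor's formula gives
\begin{equation}\label{eq:variance}
M_p(f)=M_1(f)+\frac{p-1}{2}\Var\kappa+O(\|\kappa\|_\infty^3)~.
\end{equation}
By Theorem \ref{tm:MY}(a), the Beltrami coefficient of $f_p$ is $\alpha_p+O(\delta^2)$, where $\alpha_p$ is linear in $(s,t)$ and represents the same tangent vector as $s\mu-t\nu$. So $\kappa=2|\alpha_p|^2+O(\delta^3)$ for $f=f_p$. Since $V(s,t)=O(\delta^2)$ in the previous proof, $\alpha_1=s\mu-t\nu$.

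By minimality and (\ref{eq:variance}),
$$ M_1(f_1)\leq M_1(f_p)\leq M_p(f_p)\leq M_p(f_1)=M_1(f_1)+O(\delta^4)~. $$
Hence $\|\alpha_p\|_2=\|\alpha_1\|_2$. The harmonic representative is the only minimizer of the $L^2$ norm in its class, so $\alpha_p=\alpha_1$. It follows that, for both $f=f_1$ and $f=f_p$,
$$ M_p(f)=M_1(f)+2(p-1)\Var\big(|\alpha_1|^2\big)+O(\delta^5)~. $$
The inequalities $M_p(f_p)\leq M_p(f_1)$ and $M_1(f_p)\geq M_1(f_1)$ now give the result.
\end{proof}

\subsection{Proof of Theorem \ref{tm:diagonal}}

Since $\mu$ and $\nu$ are arbitrary, Lemma \ref{lm:p} shows that the smooth function $R_p-R_1$ has zero $3$-jet at $(X,X)$. So $\Psi_p(X,Y(t))$ is linear in $t$ up to $O(t^3)$, and the curve $Y(t)$ can be used to compute $\fS_p$. The coefficient of $s^2t^2$ in $\Var(|s\mu-t\nu|^2)$ is $2N/A$. By Lemmas \ref{lm:p1} and \ref{lm:p}, its coefficient in $R_p$ is therefore $(2B+4(p-1)N)/A$. This proves the formula.

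It follows that $\fS_1<0$ on pairs of nonzero vectors. Also $N(\mu,\mu)\geq0$, so $\fS_p(\mu,\mu)<0$ for all $p$ and all $\mu\neq0$.

To find positive values when $p>1$, we pinch a separating curve. We use Masur's description of this degeneration \cite{masur}; compare \cite{huang} for the decay of Weil--Petersson curvatures. On each of the two components of the limit surface, choose a nonzero integrable holomorphic quadratic differential. Extend it by zero on the other component, and then holomorphically to the nearby surfaces. Let $\mu$ and $\nu$ be the corresponding harmonic Beltrami differentials.

On the plumbing collar $\{zw=\epsilon\}$, put $\varrho=\max(|z|,|w|)\leq1/2$. The two quadratic differentials are $O(\varrho)\,dz^2/z^2$, since they have no residue at the node. The hyperbolic metric is at least $c|dz|^2/(|z|\log\varrho)^2$. So $|\mu|$ and $|\nu|$ are $O(\varrho\log^2\varrho)$ on the collar, and they converge uniformly away from the node. Thus, as $\epsilon\to0$:
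\begin{itemize}
\item $\mu$ and $\nu$ are uniformly bounded, and their $L^2$ norms have positive limits;
\item for each $a>0$, the distance between $\{|\mu|>a\}$ and $\{|\nu|>a\}$ tends to infinity.
\end{itemize}
On the universal cover, $G$ is the convolution with a fixed positive radial kernel of mass one. It follows that $B\to0$ and $N\to-A^{-1}\lim\|\mu\|_2^2\|\nu\|_2^2<0$. So for each $p>1$ we have $\fS_p(\mu,\nu)>0$ when $\epsilon$ is small.

It remains to see that the diagonal is totally geodesic. Write $c=R_p$, and use plain and barred indices for the derivatives in the first and second variables. By \cite{KM}, the only nonzero Christoffel symbols of $\mathbf g_p$ are $c^{k\bar m}c_{ij\bar m}$ and $c^{m\bar k}c_{m\bar i\bar j}$. Along the diagonal they define two torsion-free connections on $\cT$, and it suffices to show that these coincide.

On the diagonal $-c_{i\bar j}$ is a constant multiple of the Weil--Petersson metric, since $R_p=1+2A^{-1}\|s\mu-t\nu\|_2^2+O(\delta^3)$. Differentiating $c_{i\bar j}$ along the diagonal shows that the two connections are dual for this metric. The curves $Y(t)$ have zero acceleration at $t=0$ for the second connection, which is therefore the Weil--Petersson connection. By duality, so is the first. \qed

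\section{The cross-curvature changes sign}\label{sc:sign}

Fix $p<\infty$, $X\in\cT$ and $\xi\in T_X\cT$. For $q\in Q(X)$, let $Y(q)$ be the point such that $\Psi_p(X,Y(q))=q$, and set
$$ \Lambda(q)=\cL\big(E_p(\bullet,Y(q))\big)(\xi)~. $$
This is a smooth function on $Q(X)$. If $\psi=D_Y\Psi_p(\eta)$, then by the definition of the cross-curvature at $(X,Y(q))$,
\begin{equation}\label{eq:hessian}
4\,\frac{d^2}{dt^2}\Lambda(q+t\psi)\Big|_{t=0}=-\fS_p(\xi,\eta)-\fS_p(i\xi,\eta)~.
\end{equation}

\subsection{Two-sided bounds for the Levi form}

\begin{prop}\label{pr:levi}
If $q$ has simple zeros, then
\begin{equation}\label{eq:levi-}
\Lambda(q)\geq4|\xi|_q^2~.
\end{equation}
For every $q$ and every bounded representative $\mu$ of $\xi$,
\begin{equation}\label{eq:levi+}
\Lambda(q)\leq(p+1)\Big(2\int_X|\mu|^2|q|+A^{1/p}\|\mu\|_\infty^2\Big)~.
\end{equation}
\end{prop}

\begin{proof}
The first bound follows from Theorem \ref{tm:MY}(b) and Lemma \ref{lm:levi}.

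For the second, let $Y=Y(q)$, $h=h_p$ and $\K=\K_h$. Regard $f_p$ as a map from $Y$ to $X_{t\mu}$, for small $t\in\C$. Its distortion, read on $X$, is
$$ k(t)=\frac{(1+|t\mu|^2)(1+|\mu_h|^2)-4\re(t\mu\,\overline{\mu_h})}{(1-|t\mu|^2)(1-|\mu_h|^2)}~. $$
At $t=0$ we have $k=\K$, $|\partial_tk|\leq\K|\mu|$ and $\partial_t\partial_{\bar t}k=2\K|\mu|^2$. The function $U(t)=\|k(t)\|_{L^p(h^*\sigma_Y)}$ is at least $E_p(X_{t\mu},Y)$, with equality at $t=0$. So, with $m=h^*(w_p\sigma_Y)$ and all derivatives taken at $t=0$,
$$ \Lambda(q)\leq\partial_t\partial_{\bar t}U=\int_X\Big(\partial_t\partial_{\bar t}k+(p-1)\frac{|\partial_tk|^2}{\K}\Big)m-(p-1)\frac{|\partial_tU|^2}{U}\leq(p+1)\int_X|\mu|^2\,\K\,m~. $$
By (\ref{eq:hopf}) we have $\K\,m\leq2|q|+m$, and by (\ref{eq:mass}) the mass of $m$ is at most $A^{1/p}$.
\end{proof}

\subsection{Proof of Theorem \ref{tm:sign}}

Choose $q_1\in Q(X)$ with simple zeros, and a coordinate disk $\{|z|\leq1\}$ centered at one of them. Let $\xi$ be the tangent vector defined by $\int_X\psi\,\xi=\psi(0)$ for all $\psi\in Q(X)$. The bicanonical system has no base point, so there is $\chi\in Q(X)$ with $\chi(0)=1$. Consider the complex hyperplane
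$$ W=\{q\in Q(X):q(0)=0\}~, $$
which contains $q_1$. If $\psi\in W$, both pairs on the right-hand side of (\ref{eq:hessian}) are null. So it suffices to prove that $\Lambda$ is neither concave nor convex on $W$.

By (\ref{eq:levi-}), $\Lambda(\pm Rq_1)\geq4R|\xi|_{q_1}^2$, which tends to $+\infty$ with $R$. Hence $\Lambda$ is not concave on $W$.

Since $\dim_\C Q(X)\geq3$, there is a nonzero $q_0\in W$ with $q_0'(0)=0$. For $0<a<1$ consider the Beltrami differential
$$ \mu_a=\frac{\mathbf 1_{\{a<|z|<1\}}}{2\pi|z|^2\log(1/a)}\,\frac{d\bar z}{dz}~. $$
It represents $\xi$, by the mean value property. As $|q_0(z)|\leq C|z|^2$, we have $\int_X|\mu_a|^2|q_0|\leq C/\log(1/a)$. We use $\mu_a$ in (\ref{eq:levi+}), let $R\to\infty$, and then let $a\to0$. This gives
\begin{equation}\label{eq:sublinear}
\limsup_{R\to\infty}\frac{\Lambda(Rq_0)}{R}\leq0~.
\end{equation}

Suppose that $\Lambda$ is convex on $W$. Having a multiple zero is an algebraic condition, and $q_1$ does not satisfy it. So $q_0+sq_1$ has simple zeros for all but finitely many $s\in\C$. For these $s$, convexity and (\ref{eq:levi-}) give
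$$ 4R\,|\xi|^2_{q_0+sq_1}\leq\Lambda\big(R(q_0+sq_1)\big)\leq\frac12\Lambda(2Rq_0)+\frac12\Lambda(2Rsq_1)~. $$
Divide by $R$ and let $R\to\infty$. We bound the first term by (\ref{eq:sublinear}), and the second by (\ref{eq:levi+}) with $\mu=\mu_{1/2}$. The result is $|\xi|^2_{q_0+sq_1}\leq C|s|$, with $C$ independent of $s$. Testing (\ref{eq:norm}) with $\chi$, we get
$$ 1\leq C|s|\int_X\frac{|\chi|^2}{|q_0+sq_1|}~. $$
We now average this over the disk $|s|<\epsilon$, for the Lebesgue measure $dA(s)$:
\begin{equation}\label{eq:contradiction}
1\leq C\int_X|\chi|^2F_\epsilon~,\qquad F_\epsilon=\frac{1}{\pi\epsilon}\int_{|s|<\epsilon}\frac{dA(s)}{|q_0+sq_1|}~.
\end{equation}
The integral of $1/|s-s_0|$ over this disk is at most $2\pi\epsilon$ for any $s_0$, so $F_\epsilon\leq2/|q_1|$. The form $|\chi|^2/|q_1|$ is integrable, because the zeros of $q_1$ are simple. Moreover $F_\epsilon\to0$ as $\epsilon\to0$ at every point where $q_0\neq0$. By dominated convergence the integral over $X$ in (\ref{eq:contradiction}) tends to $0$, which is a contradiction. So $\Lambda$ is not convex on $W$. \qed

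\begin{thebibliography}{99}

\bibitem{ahlfors}
L.~V. Ahlfors, \emph{On quasiconformal mappings}, J. Analyse Math. \textbf{3} (1953/54), 1--58.

\bibitem{AIM}
K.~Astala, T.~Iwaniec, and G.~Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{BKN}
M.~Bertola, D.~Korotkin, and C.~Norton, \emph{Symplectic geometry of the moduli space of projective structures in homological coordinates}, Invent. Math. \textbf{210} (2017), 759--814.

\bibitem{BMS}
F.~Bonsante, G.~Mondello, and J.-M. Schlenker, \emph{A cyclic extension of the earthquake flow II}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015), 811--859.

\bibitem{earle}
C.~J. Earle, \emph{The Teichm\"uller distance is differentiable}, Duke Math. J. \textbf{44} (1977), 389--397.

\bibitem{gardiner}
F.~P. Gardiner, \emph{Measured foliations and the minimal norm property for quadratic differentials}, Acta Math. \textbf{152} (1984), 57--76.

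\bibitem{huang}
Z.~Huang, \emph{Asymptotic flatness of the Weil--Petersson metric on Teichm\"uller space}, Geom. Dedicata \textbf{110} (2005), 81--102.

\bibitem{HM}
J.~Hubbard and H.~Masur, \emph{Quadratic differentials and foliations}, Acta Math. \textbf{142} (1979), 221--274.

\bibitem{kerckhoff}
S.~P. Kerckhoff, \emph{The asymptotic geometry of Teichm\"uller space}, Topology \textbf{19} (1980), 23--41.

\bibitem{KM}
Y.-H. Kim and R.~J. McCann, \emph{Continuity, curvature, and the general covariance of optimal transportation}, J. Eur. Math. Soc. \textbf{12} (2010), 1009--1040.

\bibitem{LS}
L.~Liu and W.~Su, \emph{Variation of extremal length functions on Teichm\"uller space}, arXiv:1210.0743.

\bibitem{loeper}
G.~Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. \textbf{202} (2009), 241--283.

\bibitem{MTW}
X.-N. Ma, N.~S. Trudinger, and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. \textbf{177} (2005), 151--183.

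\bibitem{MY}
G.~Martin and C.~Yao, \emph{From harmonic maps to Teichm\"uller maps: optimal metrics for mean distortion}, arXiv:2612.45663.

\bibitem{masur}
H.~Masur, \emph{The extension of the Weil--Petersson metric to the boundary of Teichm\"uller space}, Duke Math. J. \textbf{43} (1976), 623--635.

\bibitem{minsky}
Y.~N. Minsky, \emph{Teichm\"uller geodesics and ends of hyperbolic $3$-manifolds}, Topology \textbf{32} (1993), 625--647.

\bibitem{miyachi}
H.~Miyachi, \emph{Extremal length functions are log-plurisubharmonic}, In the tradition of Ahlfors--Bers VII, Contemp. Math., vol. 696, Amer. Math. Soc., 2017, pp.~225--250.

\bibitem{rees}
M.~Rees, \emph{Teichm\"uller distance for analytically finite surfaces is $C^2$}, Proc. London Math. Soc. (3) \textbf{85} (2002), 686--716.

\bibitem{royden}
H.~L. Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, Advances in the theory of Riemann surfaces, Ann. of Math. Studies, vol.~66, Princeton University Press, 1971, pp.~369--383.

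\bibitem{tromba}
A.~J. Tromba, \emph{On a natural algebraic affine connection on the space of almost complex structures and the curvature of Teichm\"uller space with respect to its Weil--Petersson metric}, Manuscripta Math. \textbf{56} (1986), 475--497.

\bibitem{veech}
W.~A. Veech, \emph{Moduli spaces of quadratic differentials}, J. Analyse Math. \textbf{55} (1990), 117--171.

\bibitem{wolf}
M.~Wolf, \emph{The Teichm\"uller theory of harmonic maps}, J. Differential Geom. \textbf{29} (1989), 449--479.

\bibitem{wolpert}
S.~A. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. \textbf{85} (1986), 119--145.

\end{thebibliography}

\end{document}
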